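\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ukg}{\underline{\mathfrak{g}}}
\newcommand{\db}{\overline\partial_b}
\newcommand{\dbG}{\overline\partial_{b,X_G}}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
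\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Gaussian parametrix for the CR Guillemin--Sternberg map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR manifolds, moment map, quantization commutes with reduction}

\begin{abstract}
Let a compact Lie group of dimension $d$ act on a compact CR manifold which is
strictly pseudoconvex near the zero set of the moment map. Hsiao, Ma and
Marinescu proved that the restriction of invariant CR functions to the CR
reduction is Fredholm between Sobolev spaces, with a loss of $d/4$ derivatives.
We give a short proof which uses neither Szeg\H{o} kernel asymptotics nor Fourier
integral operators. The parametrix is an explicit Gaussian extension, and the
errors are estimated by commutators and the harmonic oscillator. We also show
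that the closed range hypothesis on the reduced space is always satisfied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s:intro}

Guillemin and Sternberg \cite{GS82a} showed that the invariant holomorphic
sections of a positive line bundle over a compact K\"ahler manifold are identified,
by restriction, with the holomorphic sections over the symplectic quotient.
The index version of this principle was proved for general compact connected groups by
Meinrenken \cite{Me98}, and analytically by Tian--Zhang \cite{TZ98}.
The metric properties of the restriction map in high tensor powers were studied
by Charles \cite{Ch06} and Ma--Zhang \cite{MZ08}. Reduction in the
homogeneous setting of Toeplitz operators \cite{BG81} goes back to \cite{GS82b}.

On a CR manifold the quantum spaces are spaces of CR functions, and they have
infinite dimension. Hsiao--Ma--Marinescu \cite[Theorem 1.2]{HMM} proved that
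restriction to the CR reduction is a Fredholm operator. Their proof describes
the invariant Szeg\H{o} projector as a Fourier integral operator with complex
phase, building on \cite{BS76,HM17,HH21}, and then develops a calculus of such
operators from the complex stationary phase formula \cite{MS75}. Recently
Hsiao--Huang--Ma--Marinescu \cite{HHMM} used this Fredholm theorem as an input to
prove bijectivity when the reduction is embeddable and has dimension at least three.
The purpose of this paper is to prove the Fredholm theorem directly, without
studying any distribution kernel.

Let us fix the setting. Let $(X,HX,J)$ be a compact orientable CR manifold of
dimension $2n+1\geq3$ and let $\omega_0$ be a real $1$-form with kernel $HX$.
Let $G$ be a compact Lie group of dimension $d$, with Lie algebra $\kg$, acting on
$X$ and preserving $J$ and $\omega_0$. We write $\xi_X$ for the vector field
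induced by $\xi\in\kg$. The moment map $\mu:X\to\kg^*$ has components
$\mu_\xi=\omega_0(\xi_X)$. Put
\[
Y=\mu^{-1}(0),\qquad X_G=Y/G .
\]
The Levi form is called positive at a point if $g=d\omega_0(\cdot,J\cdot)$ is
positive definite on $HX$ there. Our hypotheses are those of
\cite[Assumption 1.1]{HMM}.

\begin{ass}\label{a:main}
The group $G$ acts freely on $Y$, and either
\begin{itemize}
\item[(i)] $\dim X\geq5$ and the Levi form is positive near $Y$, or
\item[(ii)] $\dim X=3$, the Levi form is positive on $X$, and $\db$ has closed
range in $L^2$ on $X$.
\end{itemize}
\end{ass}

Then $X_G$ is a compact manifold of dimension $2(n-d)+1$, and $\omega_0$ descends
to a $1$-form $\omega_{0,G}$ on it. We identify distributions on $X_G$ with
invariant distributions on $Y$. For $s\in\R$ let $H^0_b(X)^G_s$ be the space of
invariant $u\in H^s(X)$ with $\db u=0$.

If $\dim X_G\geq3$, then $X_G$ is a strictly pseudoconvex CR manifold. We let
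$H^0_b(X_G)_s$ be the kernel of $\dbG$ in $H^s(X_G)$, and we put $\Pi=I$.
If $\dim X_G=1$, we parametrize each component of $X_G$ by $S^1$, in any way
which makes $\omega_{0,G}$ positive. In this case $\Pi$ is the projection which
deletes the Fourier coefficients of negative degree, and
$H^0_b(X_G)_s=\Pi H^s(X_G)$ is the Hardy--Sobolev space.
The \emph{CR Guillemin--Sternberg map} is
\begin{equation}\label{e:sigma}
\sigma_G:H^0_b(X)^G_s\cap\cC^\infty(X)\to H^0_b(X_G)_{s-\frac d4},\qquad
\sigma_Gu=\Pi(u|_Y).
\end{equation}
Orthogonal complements in $H^0_b(X_G)_r$ are taken for the inner product
$(f,f')_r=((1+\Delta)^rf,f')_{L^2}$ of an arbitrary Riemannian metric on $X_G$.

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:main} holds. For every $s\in\R$, the map
\eqref{e:sigma} is densely defined and extends to a bounded Fredholm operator
\[
\sigma_{G,s}:H^0_b(X)^G_s\to H^0_b(X_G)_{s-\frac d4}.
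\]
The finite dimensional spaces $\Ker\sigma_{G,s}$ and $(\Ran\sigma_{G,s})^\perp$
consist of smooth functions. The kernel and the index of $\sigma_{G,s}$ do not
depend on $s$.
\end{theorem}

\begin{remark}
The projection $\Pi$ does not appear in \cite{HMM}. When $\dim X_G=1$, however,
$u|_Y$ need not belong to the Hardy space, as an example in \cite{HHMM} shows,
so the statement in \cite{HMM} needs an amendment in that dimension. Whenever
restriction does take values in the Hardy space, $\Pi$ has no effect. Thus
Theorem \ref{t:main} contains \cite[Theorem 1.2]{HMM} in every case in which the
map considered there is defined.
\end{remark}

Both \cite{HMM} and \cite{HHMM} assume in addition that $\dbG$ has closed range.
This can fail on a general strictly pseudoconvex CR manifold of dimension three.
In our proof it is a conclusion.

\begin{corollary}\label{c:closed}
If Assumption \ref{a:main} holds and $\dim X_G\geq3$, then $\dbG$ has closed
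range in $L^2$.
\end{corollary}

Combined with the main theorem of \cite{HHMM}, this shows that $\sigma_{G,s}$ is
an isomorphism as soon as $X$ is connected, $Y\neq\emptyset$ and $\dim X_G\geq3$.

We now describe the method. Identify a neighborhood of $Y$ with a neighborhood
of $\{y=0\}$ in $Y\times\R^d$, and let $\Lambda=(1+\Delta_Y)^{1/2}$.
In suitable coordinates an invariant CR function satisfies
$(\pr_{y_j}+y_j\Lambda)u=0$ up to terms of lower order. The solution of this model
system with value $f$ on $Y$ is
\begin{equation}\label{e:E}
Ef=e^{-|y|^2\Lambda/2}f ,
\end{equation}
and the integral $\int e^{-\lambda|y|^2}dy=(\pi/\lambda)^{d/2}$ accounts for the
exponent $d/4$. We show that $u$ is close to $E\sigma_Gu$, and that $Ef$ is close to
being CR when $f$ is CR. A solution operator $K$ for $\db$ and a cut-off function
$\chi$ then give the parametrix
\begin{equation}\label{e:Q}
Q=(I-K\db)\,\chi E .
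\end{equation}
It acts on the following Hilbert space, which carries the graph norm:
\[
\mA^r=\{f\in H^r(X_G);\ \dbG f\in H^r\}\supset H^0_b(X_G)_r .
\]
(For $\dim X_G=1$ the operator $\dbG$ is defined in Section \ref{s:reduced}.)
Theorem \ref{t:main} and Corollary \ref{c:closed} follow quickly from the next
result, in which $\sigma_{G,s}$ is the bounded extension of \eqref{e:sigma}.

\begin{theorem}\label{t:param}
Suppose that Assumption \ref{a:main} holds. Let $s\in\R$ and $r=s-\frac d4$.
Then $Q:\mA^r\to H^0_b(X)^G_s$ is bounded, and so are
\[
Q\sigma_{G,s}-I:H^0_b(X)^G_s\to H^{s+\frac12}(X),\qquad
\sigma_{G,s}Q-I:\mA^r\to H^{r+\frac12}(X_G).
\]
\end{theorem}

Besides the standard pseudodifferential calculus, we use three classical
regularity theorems. They are stated in Section \ref{s:solve}, involve no group
action, and serve only to construct $K$. We do not recover the expansion of the
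invariant Szeg\H{o} kernel obtained in \cite{HMM}.

Several ideas come from earlier work. The harmonic oscillator in the directions
normal to $Y$, with its Gaussian ground state, is central in \cite{TZ98,MZ08}; see
also \cite{Ch06}. The operator $E$ and the spaces of Section \ref{s:gauss} are
modelled on the Hermite operators of Boutet de Monvel \cite{BdM74,BG81}.
The induction in Section \ref{s:iter} imitates the treatment of conormal
distributions by iterated regularity \cite[\S18.2]{Ho85}, and the integrations by
parts in Section \ref{s:reduced} are those of Kohn \cite{Ko65}. That the Kohn
Laplacian is subelliptic on invariant forms was observed in \cite{HMM}. We prove
it again by adding a Casimir operator, as one does for transversally elliptic
operators \cite{At74}.

The plan is as follows. Section \ref{s:prelim} contains a normal form for $\db$
near $Y$ and the construction of $K$. Section \ref{s:gauss} treats the model
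system. In Section \ref{s:near} we compare invariant CR functions with Gaussian
extensions, and in Section \ref{s:proof} we prove the results stated above.

\medskip
\noindent{\bf Notation}. We write $\norm{\cdot}_s$ for the $H^s$ norm,
$\norm{\cdot}$ for the $L^2$ norm, and $\Psi^m$ for the pseudodifferential
operators of order $m$ and type $(1,0)$. On a compact Riemannian manifold, the
\emph{regularizers of order $m$} are
$P_\varepsilon=(1+\Delta)^{m/2}e^{-\varepsilon\Delta}$, $0<\varepsilon\leq1$.
They are smoothing and form a bounded subset of $\Psi^m$ \cite[Chapter XII]{Ta81}.
Hence $[A,P_\varepsilon]$ is bounded in $\Psi^m$ for every scalar $A\in\Psi^1$.
Moreover, $v\in H^{t+m}$ if and only if $P_\varepsilon v$ is bounded in $H^t$.

All the linear maps we consider are continuous with values in distributions. By
the closed graph theorem, such a map is continuous between two Fr\'echet spaces
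of distributions as soon as it sends the first into the second. We use this
without further comment. Assumption \ref{a:main} is in force throughout.

\section{Preliminaries}\label{s:prelim}

\subsection{CR reduction}\label{s:red}
Let $\ukg$ be the bundle over $Y$ spanned by the fields $\xi_X$. It has rank $d$
and lies in $HX$. Since $\omega_0$ is invariant, Cartan's formula gives
$d\mu_\xi=d\omega_0(\cdot,\xi_X)$. In particular,
\begin{equation}\label{e:dmu}
d\mu_\xi(V)=-g(V,J\xi_X)\qquad\text{for }V\in HX|_Y .
\end{equation}
So $0$ is a regular value of $\mu$, and $HY:=HX\cap TY$ is the $g$-orthogonal
complement of $J\ukg$. Since $Y$ is invariant, $\ukg\subset HY$. We obtain orthogonal
decompositions
\[
HY=F\oplus\ukg,\qquad HX|_Y=F\oplus\ukg\oplus J\ukg,\qquad JF=F .
\]
The bundle $F^{0,1}=\C F\cap T^{0,1}X$ descends to $T^{0,1}X_G$. Near $Y$ the
Reeb field of $\omega_0$ is invariant and annihilates $\mu$. It therefore restricts
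to an invariant vector field $T$ on $Y$, and $TY=HY\oplus\R T$.

Give $Y$ the invariant metric which equals $g$ on $HY$ and has $T$ as a unit
normal to $HY$. Put
\[
\Lambda=(1+\Delta_Y)^{1/2},\qquad D=-iT .
\]
Both operators belong to $\Psi^1(Y)$ and commute with $G$. The spaces $H^r(X_G)$
and $H^r(Y)^G$ coincide, with equivalent norms.

Identify $\kg$ with $\R^d$ by an orthonormal basis $e_1,\dots,e_d$ for an
$\Ad$-invariant inner product. For $p\in Y$ define the positive matrix $A_p$ by
$\langle A_p\xi,\xi'\rangle=g(\xi_X(p),\xi'_X(p))$. The fields
\[
\zeta_j(p)=(A_p^{-1/2}e_j)_X(p),\qquad 1\leq j\leq d,
\]
form an orthonormal frame of $\ukg$ and annihilate invariant distributions on $Y$.

Next choose a finite partition of unity $\sum\psi^2=1$ on $Y$, and over the
support of each $\psi$ an orthonormal frame $(V_a,JV_a)_{a\leq n-d}$ of $F$. List
the fields $\psi(V_a-iJV_a)$ as $W_1,\dots,W_m$. They span $F^{1,0}$. By comparing
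principal symbols we find
\begin{equation}\label{e:square}
\Lambda^2-D^2=-\sum_kW_k\ol W_k-\sum_j\zeta_j^2
+(\text{a differential operator of order }1).
\end{equation}
For $W=\psi(V_a-iJV_a)$ we have $\omega_0([W,\ol W])=-d\omega_0(W,\ol W)=-2i\psi^2$.
Hence
\begin{equation}\label{e:bracket}
\sum_k[W_k,\ol W_k]=2(n-d)D+(\text{a section of }\C HY).
\end{equation}

\subsection{A normal form for $\db$ near $Y$}\label{s:normal}
Choose an invariant linear connection on $TX$ which preserves $HX$, and let
$\exp$ be its exponential map. For small $\delta>0$ the map
\[
\Theta(p,y)=\exp_p\Big(\sum_jy_jJ\zeta_j(p)\Big)
\]
identifies $U=Y\times\{y\in\R^d;\,|y|<\delta\}$ with a neighborhood of $Y$ in $X$.
Since $A_{hp}=\Ad_hA_p\Ad_h^{-1}$, an element $h\in G$ acts on $U$ by
$(p,y)\mapsto(hp,\Ad_hy)$. In particular $|y|$ is invariant. We write
$\pr_j=\pr/\pr y_j$, and we let operators on $Y$ act on $Y\times\R^d$ with $y$ as a
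parameter.

\begin{lemma}\label{l:normal}
If $\delta$ is small, there are sections $\ol L_1,\dots,\ol L_d,\ol L'_1,\dots,\ol L'_m$
spanning $T^{0,1}X$ over $U$ such that, on invariant distributions,
\[
\ol L_j=\pr_j+y_jD+R_j,\qquad \ol L'_k=\ol W_k+R'_k .
\]
Each $R_j$ and $R'_k$ is a linear combination, with smooth coefficients, of the fields
\begin{equation}\label{e:errors}
y_a\pr_b,\qquad y_ay_bT,\qquad y_aV\quad(V\in\cC^\infty(Y,\C HY)).
\end{equation}
\end{lemma}

\begin{proof}
We first expand $\omega_0$ to first order in $y$. On $Y$ we have $\pr_j=J\zeta_j$,
so $c_j=\omega_0(\pr_j)$ vanishes there. The rays $t\mapsto\Theta(p,ty)$ are tangent
to $HX$, so $\sum y_jc_j=0$, and thus $\pr_lc_j+\pr_jc_l=0$ on $Y$. Also
$\pr_lc_j-\pr_jc_l=d\omega_0(J\zeta_l,J\zeta_j)=g(J\zeta_l,\zeta_j)=0$ on $Y$. Hence
\[
\omega_0(\pr_j)=O(|y|^2).
\]
On $Y$ we have $\omega_0(\ol W_k)=0$ and
$\pr_l(\omega_0(\ol W_k))=d\omega_0(J\zeta_l,\ol W_k)+\ol W_kc_l=0$, since $F\perp\ukg$.
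Hence
\[
\omega_0(\ol W_k)=O(|y|^2).
\]
Let $\Xi_j$ be the vector field on $U$ whose value at $(p,y)$ is that of
$(A_p^{-1/2}e_j)_X$. It annihilates invariant distributions and equals $\zeta_j$ on $Y$.
By \eqref{e:dmu},
\[
\omega_0(\Xi_j)=-y_j+O(|y|^2).
\]

Let $Z$ be one of the fields $\pr_j-i\Xi_j+y_jD$ or $\ol W_k$. Since
$\omega_0(D)=-i+O(|y|)$, the three expansions give $\omega_0(Z)=O(|y|^2)$. On $Y$
these fields equal $-i(\zeta_j+iJ\zeta_j)$ and $\ol W_k$, which span $T^{0,1}X|_Y$.
Extend each $Z|_Y$ to a section $\ol L$ of $T^{0,1}X$. These sections span near $Y$.
Since $\ol L-Z$ vanishes on $Y$, we can write $\ol L-Z=\sum y_aZ_a$. From
$\omega_0(\ol L-Z)=O(|y|^2)$ we get $\omega_0(Z_a)=0$ on $Y$. So the $T$-component of
$Z_a$ in the splitting $HY\oplus\R T\oplus\R^d$ vanishes on $Y$, and $\ol L-Z$ has the
required form.
\end{proof}

\subsection{Almost CR functions on the reduced space}\label{s:reduced}

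\begin{lemma}\label{l:conj}
Let $Z$ be a complex vector field on a compact manifold. If $v\in H^{t+\frac12}$ and
$\ol Zv\in H^t$, then $Zv\in H^t$.
\end{lemma}

\begin{proof}
For smooth $h$ we have $\norm{Zh}^2-\norm{Z^*h}^2=([Z^*,Z]h,h)$. Here $[Z^*,Z]$ has
order one and $Z^*+\ol Z$ has order zero. Hence
$\norm{Zh}\leq C(\norm{\ol Zh}+\norm{h}_{1/2})$. Take $h=P_\varepsilon v$, with the
regularizers of order $t$. The right side is bounded, hence so is
$P_\varepsilon Zv=Zh-[Z,P_\varepsilon]v$ in $L^2$.
\end{proof}

If $\dim X_G=1$ we define $\dbG=D(I-\Pi)$. This is a pseudodifferential operator
of order one on $X_G$, whose kernel is the Hardy space. Let $\tau$ be the principal
symbol of $D$ on $X_G$. The symbol of $\Pi$ is $1$ for $\tau>0$ and $0$ for $\tau<0$.
By \eqref{e:square}, $\Lambda^2$ induces on $X_G$ a positive elliptic differential
operator with symbol $\tau^2$, so $\Lambda$ induces a pseudodifferential operator
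with symbol $|\tau|$. Therefore
\begin{equation}\label{e:dimone}
\Lambda-D+2D(I-\Pi)\in\Psi^0(X_G)\qquad\text{if }\dim X_G=1 .
\end{equation}

\begin{lemma}\label{l:almost}
Let $f\in\mA^r$. Then $\ol W_kf\in H^r(Y)$ for all $k$, $Vf\in H^{r-\frac12}(Y)$ for
every section $V$ of $\C HY$, and $(\Lambda-D)f\in H^{r-\frac12}(Y)$.
\end{lemma}

\begin{proof}
The first claim follows from the definition of $\mA^r$. The second follows from
Lemma \ref{l:conj} and $\zeta_jf=0$. If $\dim X_G=1$, the third follows from
\eqref{e:dimone}.

Suppose that $\dim X_G\geq3$, that is, $n>d$. For a smooth invariant $h$ on $Y$,
integration by parts and \eqref{e:bracket} give
\[
\sum_k\big(\norm{W_kh}^2-\norm{\ol W_kh}^2\big)=2(n-d)\operatorname{Re}(Dh,h)
+O\Big(\norm h\sum_k\big(\norm{W_kh}+\norm{\ol W_kh}\big)\Big).
\]
Absorbing the terms $\norm{W_kh}$ in the error, we get
$-\operatorname{Re}(Dh,h)\leq C(\sum_k\norm{\ol W_kh}^2+\norm h^2)$. Since
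$\norm h_{1/2}^2=((\Lambda+D)h,h)-(Dh,h)$, it follows that
\begin{equation}\label{e:positive}
\norm h_{1/2}\leq C\Big(\norm{(\Lambda+D)h}+\sum_k\norm{\ol W_kh}+\norm h\Big).
\end{equation}
Now put $f_1=(\Lambda-D)f\in H^{r-1}$. We have
\[
\ol W_kf_1=(\Lambda-D)\ol W_kf+[\ol W_k,\Lambda-D]f,\qquad
(\Lambda+D)f_1=(\Lambda^2-D^2)f+[D,\Lambda]f .
\]
Both belong to $H^{r-1}$, the second by \eqref{e:square}. Applying
\eqref{e:positive} to $h=P_\varepsilon f_1$, with the regularizers of order $r-1$,
we obtain $f_1\in H^{r-\frac12}$.
\end{proof}

\subsection{Solving $\db$ on invariant functions}\label{s:solve}
We use invariant metrics on $X$, and in case (ii) the Levi metric. The following
results are classical.
\begin{itemize}
\item[(A)] (Kohn \cite{Ko65}; see \cite[Chapter 8]{CS01}.) Let $\dim X\geq5$. Then
$\norm\phi_{1/2}\leq C(\norm{\db\phi}+\norm{\db^*\phi}+\norm\phi)$ for smooth
$(0,1)$-forms $\phi$ supported in a fixed compact set on which the Levi form is
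positive.
\item[(B)] (Kohn--Nirenberg \cite{KN65}.) Let $\Gamma$ be a first order differential
operator between Hermitian bundles over a compact manifold without boundary, with
$\norm\phi_{1/2}\leq C(\norm{\Gamma\phi}+\norm\phi)$ for all smooth $\phi$. Then
$\Gamma^*\Gamma$ has closed range in $L^2$, and its kernel is a finite dimensional space
of smooth sections. Its partial inverse $N$ is bounded from $H^k$ to $H^{k+1}$ for
$k\in\N$, hence for all real $k$ by duality and interpolation.
\item[(C)] (Beals--Greiner \cite[Theorem 24.20 and Corollary 25.67]{BG88}; see also
\cite{Hs10}.) Let $X$ be compact, strictly pseudoconvex and of dimension three, and
let $\db$ have closed range in $L^2$. The partial inverse $N$ of $\db^*\db$ on functions
and the Szeg\H{o} projector $I-N\db^*\db$ are pseudodifferential operators of type
$(\frac12,\frac12)$, of orders $-1$ and $0$. In particular they map $H^s$ to $H^{s+1}$
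and to $H^s$, respectively, for all $s\in\R$.
\end{itemize}

\begin{proposition}\label{p:K}
There is an operator $K$ from $(0,1)$-forms to functions on $X$, bounded from $H^s$
to $H^{s+\frac12}$ for every $s\in\R$, such that $v-K\db v$ is invariant and CR for every
invariant distribution $v$.
\end{proposition}

\begin{proof}
In case (i), let $\mathcal L_j$ be the Lie derivative along $(e_j)_X$ and put
\[
\Gamma\phi=(\db\phi,\ \db^*\phi,\ \mathcal L_1\phi,\dots,\mathcal L_d\phi)
\]
for $(0,1)$-forms $\phi$. The symbol of $(\db,\db^*)$ is injective at real covectors
outside $\R\omega_0$, and the symbol of $\mathcal L_j$ at $\omega_0$ is $i\mu_{e_j}$.
So $\Gamma$ has injective symbol off $Y$. Using (A) near $Y$ and a partition of unity,
we see that (B) applies to $\Gamma$. In case (ii), let $\Gamma=\db$ on functions and use (C).

In both cases $\Box=\Gamma^*\Gamma$ and its partial inverse $N$ commute with $G$, and
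$N:H^s\to H^{s+1}$ and $\Box N:H^s\to H^s$ are bounded. Let $P=(1+\nabla^*\nabla)^t$,
for unitary connections $\nabla$ on the source and the target of $\Gamma$. Its principal
symbol is scalar, so $P\Gamma-\Gamma P$ has order $2t$. For smooth $\phi$,
\[
\norm{\Gamma\phi}_t^2=(P\phi,\Box\phi)+((P\Gamma-\Gamma P)\phi,\Gamma\phi)
\leq C\norm\phi_{t+\frac12}\norm{\Box\phi}_{t-\frac12}+C\norm\phi_t\norm{\Gamma\phi}_t .
\]
Hence $\Gamma N$ is bounded from $H^s$ to $H^{s+\frac12}$ for all $s$, and by duality
so is $N\Gamma^*$.

In case (ii) take $K=N\db^*$. Then $I-K\db$ is the Szeg\H{o} projector.
In case (i) take $K=\db^*N$. Let $v$ be smooth and invariant. The form $\db v$ is
orthogonal to $\Ker\Box\subset\Ker\db^*$, and $\phi=N\db v$ is invariant. Thus
\[
\db v=\Box\phi=\db\db^*\phi+\db^*\db\phi .
\]
The last term is $\db$-closed and in the range of $\db^*$, so it vanishes. This
gives $\db(v-K\db v)=0$, which extends to invariant distributions by density.
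\end{proof}

\begin{corollary}\label{c:dense}
Smooth functions are dense in $H^0_b(X)^G_s$.
\end{corollary}

\begin{proof}
Let $u\in H^0_b(X)^G_s$ and $u_\varepsilon=P_\varepsilon u$, with the regularizers of
order $0$. For each section $\ol L$ of $T^{0,1}X$, the family
$\ol Lu_\varepsilon=[\ol L,P_\varepsilon]u$ is bounded in $H^s$ and tends to $0$ in
$H^{s-1}$ as $\varepsilon\to0$. So $\db u_\varepsilon\to0$ in $H^{s-\frac12}$, and the
smooth invariant CR functions $u_\varepsilon-K\db u_\varepsilon$ tend to $u$ in $H^s$.
\end{proof}

\section{The Gaussian extension}\label{s:gauss}

In this section and the next we assume $d\geq1$. Put $M=Y\times\R^d$ and let
$H^s(M)$ be the Sobolev spaces of the product metric. We fix a smooth cut-off function
$\chi=\chi(|y|)$, equal to $1$ near $y=0$ and compactly supported in $U$.

\begin{definition}
For $s\in\R$, $\mB^s$ is the Fr\'echet space of tempered distributions $v$ on $M$ such that
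\[
\Lambda^{s+\frac12(|\alpha|-|\beta|)}y^\alpha\pr_y^\beta v\in L^2(M)
\qquad\text{for all }\alpha,\beta\in\N^d .
\]
\end{definition}

Such a $v$ is a smooth function of $y$ with values in distributions on $Y$. We denote
its value at $y=0$ by $\rho v$. Let $(\varphi_\nu)$ be an orthonormal basis of
eigenfunctions of $\Lambda$, with eigenvalues $\lambda_\nu\geq1$, and write
\[
v(p,y)=\sum_\nu v_\nu(\lambda_\nu^{1/2}y)\,\varphi_\nu(p).
\]
With $\eta=\lambda_\nu^{1/2}y$ we have
\[
\norm{\Lambda^{s+\frac12(|\alpha|-|\beta|)}y^\alpha\pr_y^\beta v}^2
=\sum_\nu\lambda_\nu^{2s-\frac d2}\norm{\eta^\alpha\pr_\eta^\beta v_\nu}^2_{L^2(\R^d)} .
\]
Therefore $v\in\mB^s$ if and only if each $v_\nu$ is in the Schwartz space $\cS(\R^d)$ and
\begin{equation}\label{e:crit}
\sum_\nu\lambda_\nu^{2(s-\frac d4)}q(v_\nu)^2<\infty
\quad\text{for every continuous seminorm $q$ on $\cS(\R^d)$.}
\end{equation}
If $f=\sum f_\nu\varphi_\nu$, then the extension $Ef$ of \eqref{e:E} has coefficients
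$f_\nu\gamma$, where $\gamma(\eta)=e^{-|\eta|^2/2}$.

\begin{lemma}\label{l:B}
\begin{itemize}
\item[(a)] We have $y_j\mB^s\subset\mB^{s+\frac12}$, $\pr_j\mB^s\subset\mB^{s-\frac12}$, and
$P\mB^s\subset\mB^{s-l}$ for $P\in\Psi^l(Y)$. Multiplication by a bounded smooth function
with bounded derivatives preserves $\mB^s$.
\item[(b)] The maps $\rho:\mB^s\to H^{s-\frac d4}(Y)$ and $E:H^{s-\frac d4}(Y)\to\mB^s$ are
continuous, and $\rho E=I$.
\item[(c)] We have $\mB^s\subset H^s(M)$. Conversely, if
$y^\alpha\pr_y^\beta v\in H^{s+\frac12(|\alpha|-|\beta|)}(M)$ for all $\alpha,\beta$, then
$v\in\mB^s$.
\item[(d)] If $f$ is a distribution on $Y$ and $\chi Ef\in H^s(M)$, then
$f\in H^{s-\frac d4}(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and the Leibniz rule, and (b) from \eqref{e:crit}.

For (c) we use the eigenfunction expansion on $Y$ and the Fourier transform in $y$, with dual
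variable $\theta$. Then $\Lambda$ becomes multiplication by $\lambda=\lambda_\nu$, and $H^s(M)$
becomes the $L^2$ space with weight $\kappa^s$, where $\kappa=(\lambda^2+|\theta|^2)^{1/2}$.
Since $\lambda\geq1$ and $\kappa-\lambda=|\theta|^2/(\kappa+\lambda)$,
\begin{equation}\label{e:weights}
1\leq\frac\kappa\lambda\leq1+\kappa-\lambda\leq1+\frac{|\theta|^2}\kappa
\leq1+\frac{|\theta|^2}\lambda .
\end{equation}
If $v\in\mB^s$, then $\lambda^s(1+|\theta|^2/\lambda)^l\,\widehat v\in L^2$ for all $l\in\N$, so
$\kappa^s\widehat v\in L^2$. Conversely, under the hypothesis in (c), put
$v'=y^\alpha\pr_y^\beta v$ and $t=s+\frac12(|\alpha|-|\beta|)$. By the Leibniz rule,
$\pr_y^{\beta'}v'\in H^{t-|\beta'|/2}$ for all $\beta'$. Hence
$\kappa^t(1+|\theta|^2/\kappa)^l\,\widehat{v'}\in L^2$ for all $l$, and \eqref{e:weights} gives
$\Lambda^tv'\in L^2$.

For (d), note that $Ef\in\mB^t$ for some $t$. Writing
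$1-\chi=|y|^{2l}\cdot(1-\chi)|y|^{-2l}$, we see from (a) that $(1-\chi)Ef\in\mB^{t+l}$ for all $l$.
So $Ef\in H^s(M)$. The Fourier transform of $e^{-\lambda|y|^2/2}$ is a constant times
$\lambda^{-d/2}e^{-|\theta|^2/2\lambda}$. Integrating only over $|\theta|^2\leq\lambda$, where
$\lambda\leq\kappa\leq\sqrt2\lambda$, we get
$\norm{Ef}_s^2\geq c\sum_\nu\lambda_\nu^{2s-d/2}|f_\nu|^2$ with $c>0$.
\end{proof}

The next lemma is the source of the gain of half a derivative in Section \ref{s:near}.

\begin{lemma}\label{l:osc}
Let $v\in\mB^t$ for some $t\in\R$.
\begin{itemize}
\item[(a)] If $(\pr_j+y_j\Lambda)v\in\mB^s$ for all $j$, then $v-E\rho v\in\mB^{s+\frac12}$.
\item[(b)] If $(\pr_j-y_j\Lambda)v\in\mB^s$ for all $j$, then $v\in\mB^{s+\frac12}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\R^d$ put $a_j=\pr/\pr\eta_j+\eta_j$ and $\mN=\sum a_j^*a_j$, so that
$\sum a_ja_j^*=\mN+2d$. The Hermite functions diagonalize $\mN$, with eigenvalues
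$0,2,4,\dots$, and $\Ker\mN=\C\gamma$. Since $\cS(\R^d)$ is the space of functions with rapidly
decreasing Hermite coefficients, the partial inverse $\mN^{-1}$ and the inverse of $\mN+2d$
are continuous on it. For $h\in\cS(\R^d)$, the function $h_1=\mN^{-1}\sum a_j^*a_jh$ differs
from $h$ by a multiple of $\gamma$. Thus
\[
h-h(0)\gamma=h_1-h_1(0)\gamma,\qquad h=(\mN+2d)^{-1}\sum_ja_ja_j^*h .
\]
So for each continuous seminorm $q$ there is another one, $q'$, such that
\[
q(h-h(0)\gamma)\leq\sum_jq'(a_jh),\qquad q(h)\leq\sum_jq'(a_j^*h).
\]
The operators $\pr_j+y_j\Lambda$ and $\pr_j-y_j\Lambda$ act on the coefficient $v_\nu$ as
$\lambda_\nu^{1/2}a_j$ and $-\lambda_\nu^{1/2}a_j^*$. Both claims now follow from
\eqref{e:crit}.
\end{proof}

\begin{corollary}\label{c:comm}
If $P\in\Psi^1(Y)$ and $f\in H^{s-\frac d4}(Y)$, then $PEf-EPf\in\mB^s$.
\end{corollary}

\begin{proof}
The function $v=PEf-EPf$ lies in $\mB^{s-1}$ and $\rho v=0$. Since $(\pr_j+y_j\Lambda)E=0$,
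we have $(\pr_j+y_j\Lambda)v=y_j[\Lambda,P]Ef\in\mB^{s-\frac12}$. Apply Lemma \ref{l:osc}(a).
\end{proof}

\section{Invariant CR functions near $Y$}\label{s:near}

Throughout this section $r=s-\frac d4$.

\subsection{Iterated regularity}\label{s:iter}
We call the following operators on $X$ \emph{letters}, and assign them weights:
\begin{center}
\begin{tabular}{lr}
multiplication by a smooth function vanishing on $Y$ & $-1/2$\\
multiplication by any smooth function & $0$\\
a complex vector field $V$ with $\omega_0(V)=0$ on $Y$ & $1/2$\\
any complex vector field & $1$
\end{tabular}
\end{center}
A \emph{word} is a product of letters, and its weight is the sum of their weights.
The commutator of a vector field with a letter of weight $w$ is a letter of weight at most
$w+\frac12$.

\begin{proposition}\label{p:words}
If $u\in H^0_b(X)^G_s$ and $P$ is a word of weight $w$, then $Pu\in H^{s-w}(X)$.
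\end{proposition}

\begin{proof}
We argue by induction on the number of letters, starting from the empty word. Assume the claim
for words of length $l$. Let $P$ be such a word, of weight $w$, and put $v=Pu$ and $t=s-w$,
so that $v\in H^t$. We must apply one more letter to $v$. Letters of weight $0$ and $1$ need
no argument.

Let $V$ be a section of $T^{0,1}X$ or one of the fields $\xi_X$. Then $Vu=0$, so $Vv=[V,P]u$.
The commutator is a sum of words of length $l$ and weight at most $w+\frac12$. Hence
$Vv\in H^{t-\frac12}$. By Lemma \ref{l:conj} the same holds for every section $V$ of $\C HX$.

Fix a vector field $T_0$ on $X$ with $\omega_0(T_0)=1$. Since $\xi_X-\mu_\xi T_0$ is a section of
$HX$, we get $\mu_\xi T_0v\in H^{t-\frac12}$. As $0$ is a regular value of $\mu$, any smooth function
$a$ vanishing on $Y$ is a combination of the $\mu_{e_j}$ with smooth coefficients. So
$aT_0v\in H^{t-\frac12}$. This settles the letters of weight $\frac12$, which have the form
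$V+aT_0$ with $V$ a section of $\C HX$. It also shows that all first derivatives of $av$ are in
$H^{t-\frac12}$. Hence $av\in H^{t+\frac12}$, which settles the letters of weight $-\frac12$.
\end{proof}

After multiplication by a cut-off function supported in $U$, the coordinates $y_j$ are letters of
weight $-\frac12$, while the $\pr_j$ and the sections of $\C HY$ are letters of weight $\frac12$.
So Proposition \ref{p:words} and Lemma \ref{l:B}(c) give
\begin{equation}\label{e:uB}
\psi u\in\mB^s,\qquad V(\psi u)\in\mB^{s-\frac12},\qquad VV'(\psi u)\in\mB^{s-1}
\end{equation}
for $u\in H^0_b(X)^G_s$, $\psi\in\cC^\infty_0(U)$, and sections $V,V'$ of $\C HY$.

\subsection{Comparison with the Gaussian extension}
Put $b_j=\pr_j+y_jD$. Let $v$ be an invariant distribution with compact support in $U$, and suppose that
\begin{equation}\label{e:star}
v\in\mB^s,\qquad Vv\in\mB^{s-\frac12}\ \text{ for every section $V$ of $\C HY$.}
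\end{equation}
By Lemma \ref{l:B}(a), each of the fields \eqref{e:errors} sends $v$ into $\mB^s$. So
Lemma \ref{l:normal} gives
\begin{equation}\label{e:mod}
\ol L_jv-b_jv\in\mB^s,\qquad \ol L'_kv-\ol W_kv\in\mB^s .
\end{equation}

\begin{proposition}\label{p:shape}
The map \eqref{e:sigma} extends to a bounded operator
$\sigma_{G,s}:H^0_b(X)^G_s\to H^0_b(X_G)_r$, and
\begin{equation}\label{e:shape}
u-\chi E\sigma_{G,s}u\in H^{s+\frac12}(X)\qquad\text{for all }u\in H^0_b(X)^G_s .
\end{equation}
\end{proposition}

\begin{proof}
Put $v=\chi u$ and $f=\rho v$. By \eqref{e:uB} and Lemma \ref{l:B}(b), the map
$u\mapsto\Pi f$ is bounded from $H^0_b(X)^G_s$ to $H^r(X_G)$. It equals $\sigma_G$ on smooth
functions. By Corollary \ref{c:dense} it is the unique continuous extension, and it takes
values in $H^0_b(X_G)_r$.

By \eqref{e:uB}, $v$ satisfies \eqref{e:star}, and $\ol L_jv=(\ol L_j\chi)u\in\mB^s$. So
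$b_jv\in\mB^s$ by \eqref{e:mod}. We want to replace $D$ by $\Lambda$ in this statement. Put
$v_1=(\Lambda-D)v\in\mB^{s-1}$. Then
\begin{align*}
b_jv_1&=(\Lambda-D)b_jv+y_j[D,\Lambda]v\in\mB^{s-1},\\
(\Lambda+D)v_1&=(\Lambda^2-D^2)v+[D,\Lambda]v\in\mB^{s-1},
\end{align*}
where the second line uses \eqref{e:square} and \eqref{e:uB}. Hence
\[
(\pr_j-y_j\Lambda)v_1=b_jv_1-y_j(\Lambda+D)v_1\in\mB^{s-1},
\]
and Lemma \ref{l:osc}(b) gives $v_1\in\mB^{s-\frac12}$. Therefore
\[
(\pr_j+y_j\Lambda)v=b_jv+y_jv_1\in\mB^s,
\]
and Lemma \ref{l:osc}(a) gives $v-Ef\in\mB^{s+\frac12}$. Since $1-\chi^2$ is a letter of weight
$-\frac12$, we conclude that
\[
u-\chi Ef=(1-\chi^2)u+\chi(v-Ef)\in H^{s+\frac12}(X).
\]
This is \eqref{e:shape} if $\dim X_G\geq3$. If $\dim X_G=1$, we use in addition that
$(\Lambda-D)f=\rho v_1\in H^{r-\frac12}$. By \eqref{e:dimone} and the ellipticity of $D$ on $X_G$,
we get $f-\Pi f\in H^{r+\frac12}$. So $\chi E(f-\Pi f)\in H^{s+\frac12}(X)$, and \eqref{e:shape}
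follows.
\end{proof}

\begin{proposition}\label{p:ext}
If $f\in\mA^r$, then $\chi Ef$ is invariant, and $\chi Ef$ and $\db(\chi Ef)$ both belong to $H^s$.
\end{proposition}

\begin{proof}
The function $v=\chi Ef$ is invariant, because $|y|$ and $\Lambda$ are. Lemma \ref{l:almost},
Lemma \ref{l:B}(b) and Corollary \ref{c:comm} give
\[
Ef\in\mB^s,\quad \ol W_kEf\in\mB^s,\quad VEf\in\mB^{s-\frac12},\quad
(\Lambda-D)Ef\in\mB^{s-\frac12}
\]
for every section $V$ of $\C HY$. Since $\chi$ depends only on $y$, it follows that $v$ satisfies
\eqref{e:star} and that $\ol W_kv\in\mB^s$. Moreover,
\[
b_jv=(\pr_j\chi)Ef-\chi\,y_j(\Lambda-D)Ef\in\mB^s .
\]
By \eqref{e:mod}, all $\ol L_jv$ and $\ol L'_kv$ belong to $\mB^s\subset H^s(M)$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

If $d=0$, then $Y=X$, the map $\sigma_G$ is the identity, and we take $E=I$ and $\chi=1$.
Propositions \ref{p:shape} and \ref{p:ext} and Lemma \ref{l:B}(d) are then trivial, so this
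case is included below. The extensions $\sigma_{G,s}$ agree on their common domains, and we write
$\sigma$ for all of them. As before, $r=s-\frac d4$.

\begin{proof}[Proof of Theorem \ref{t:param}]
Let $f\in\mA^r$. By Propositions \ref{p:ext} and \ref{p:K}, the operator \eqref{e:Q} satisfies
\begin{equation}\label{e:QE}
Qf\in H^0_b(X)^G_s,\qquad Qf-\chi Ef=-K\db(\chi Ef)\in H^{s+\frac12}(X).
\end{equation}
For $u\in H^0_b(X)^G_s$, \eqref{e:QE} and \eqref{e:shape} give
\[
Q\sigma u-u=(Q\sigma u-\chi E\sigma u)+(\chi E\sigma u-u)\in H^{s+\frac12}(X).
\]
For $f\in\mA^r$, we apply \eqref{e:shape} to $u=Qf$ and get
\[
\chi E(\sigma Qf-f)=(\chi E\sigma u-u)+(Qf-\chi Ef)\in H^{s+\frac12}(X).
\]
By Lemma \ref{l:B}(d), $\sigma Qf-f\in H^{r+\frac12}(X_G)$. The three maps are bounded by the
closed graph theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Density and boundedness were proved in Corollary \ref{c:dense} and Proposition \ref{p:shape}.
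By Theorem \ref{t:param} and Rellich's theorem, the restriction of $Q$ to $H^0_b(X_G)_r$ inverts
$\sigma_{G,s}$ on both sides modulo compact operators. So $\sigma_{G,s}$ is Fredholm.

\emph{The kernel.} Iterating the identity $u=Q\sigma u-(Q\sigma-I)u$ gains half a derivative at
each step. It shows that, for $t\geq s$,
\begin{equation}\label{e:reg}
u\in H^0_b(X)^G_s\ \text{ and }\ \sigma u\in H^{t-\frac d4}(X_G)
\quad\Longrightarrow\quad u\in H^t(X).
\end{equation}
In particular $\Ker\sigma_{G,s}$ consists of smooth functions and does not depend on $s$.

\emph{The complement of the range.} Let $f\in(\Ran\sigma_{G,s})^\perp$ and suppose that
$f\in H^t(X_G)$ for some $t\geq r$. We claim that $f\in H^{t+\frac14}(X_G)$. Put
$q=2r-t-\frac12$ and $f_\varepsilon=P_\varepsilon f$, with the regularizers of order $t-q$ on $X_G$
for the metric defining $(\cdot,\cdot)_r$. Since $\dbG f=0$, the components of
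$\dbG f_\varepsilon$ are commutators of $P_\varepsilon$ with operators in $\Psi^1$, applied to $f$.
So $f_\varepsilon$ is bounded in $\mA^q$. By Theorem \ref{t:param},
$f_\varepsilon-\sigma Qf_\varepsilon$ is bounded in $H^{q+\frac12}=H^{2r-t}$. Moreover
$Qf_\varepsilon$ is smooth, so $\sigma Qf_\varepsilon\in\Ran\sigma_{G,s}$. Therefore
\[
\norm{e^{-\varepsilon\Delta/2}f}_{t+\frac14}^2=(f,f_\varepsilon)_r
=(f,f_\varepsilon-\sigma Qf_\varepsilon)_r
\leq\norm f_t\,\norm{f_\varepsilon-\sigma Qf_\varepsilon}_{2r-t}\leq C .
\]
This proves the claim, and by induction $f$ is smooth.

\emph{The index.} For $t>s$, inclusion induces a map $\Coker\sigma_{G,t}\to\Coker\sigma_{G,s}$.
It is injective by \eqref{e:reg}. It is surjective because $(\Ran\sigma_{G,s})^\perp$ consists of
smooth functions. So $\dim(\Ran\sigma_{G,s})^\perp$ and the index do not depend on $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:closed}]
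The domain of $\dbG$ in $L^2$ is $\mA^0$. If the range were not closed, there would be
$f_l\in\mA^0$, orthogonal to $H^0_b(X_G)_0$, with $\norm{f_l}=1$ and $\dbG f_l\to0$ in $L^2$.
By Theorem \ref{t:param}, $f_l-\sigma Qf_l$ is bounded in $H^{1/2}$, so a subsequence converges in
$L^2$. Since $\sigma Qf_l$ is CR, $f_l$ is the orthogonal projection of $f_l-\sigma Qf_l$ onto
$H^0_b(X_G)_0^\perp$. So the same subsequence of $(f_l)$ converges. Its limit has norm one, is CR,
and is orthogonal to $H^0_b(X_G)_0$, which is impossible.
\end{proof}

\end{document}
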